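\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal stability of Kelvin--Stuart vortices]{On the optimal modulus of stability of Kelvin--Stuart vortices and the role of the sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao, Lin and Zhu proved that the Kelvin--Stuart vortices with parameter $0<\ep<1$ are orbitally stable under small co-periodic perturbations that keep the sign of the vorticity. We show that the largest distance from the orbit that a solution can reach from initial distance $\delta$ is comparable to $\delta+\min\{\delta^{4/5},\ep^{-1/4}\delta\}$. The constants are absolute, and all $\ep\in[0,1)$ and $\delta>0$ are covered. Without the sign condition, we prove that stability in the same distance fails for every $\ep$. Stability in $L^1$ nevertheless persists up to times of order $\nu^{-3}/\log(1/\nu)$, where $\nu$ is the circulation of opposite sign.
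\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $\Omega=\mathbb T_{2\pi}\times\mathbb R$, with points $z=(x,y)$, and let $\nabla^\perp=(\partial_y,-\partial_x)$. If $\rho$ denotes minus the vorticity, the 2D Euler equation on $\Omega$ reads
\begin{equation}\label{euler}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=\nabla^\perp K*\rho,\qquad K(z)=\frac1{4\pi}\log(2\cosh y-2\cos x).
\end{equation}
The Kelvin--Stuart vortices \cite{St} are the steady solutions
\[
\rho_\ep(z)=\frac{1-\ep^2}{(\cosh y+\ep\cos x)^2},\qquad 0\le\ep<1.
\]
They have mass $4\pi$. The case $\ep=0$ is the shear flow $(\tanh y,0)$, and the limit $\ep\to1$ is a row of point vortices.

Their stability is measured as follows. On the set
\[
\cP=\Big\{\rho\in L^2(\Omega):\ \rho\ge0,\ (1+|y|)\rho\in L^1,\ \int\rho=4\pi\Big\}
\]
define
\[
H(\rho,\bar\rho)=\int\rho\log\frac\rho{\bar\rho},\qquad W(\rho,\bar\rho)=\|\nabla K*(\rho-\bar\rho)\|_2^2,\qquad d=\tfrac12H+W,
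\]
and put
\[
\dist_\ep(\rho)=\inf_{z_0\in\Omega}d\big(\rho,\rho_\ep(\cdot-z_0)\big)^{1/2}.
\]
The functional $d$ is the distance used by Liao, Lin and Zhu \cite{LLZ}. Their Theorem 1.4 states that, for fixed $0<\ep<1$, the quantity $\dist_\ep(\rho(t))$ stays small if $\rho(0)\in\cP$ is positive and close to the orbit of $\rho_\ep$ both in $d$ and in $L^2$. They remark that an $L^2$ bound can replace closeness in $L^2$.

The linear instability results of \cite{LLZ} have since been extended by Lin and Zhu \cite{LZ}. The present paper concerns the nonlinear theorem. That theorem gives no rate, is not uniform in $\ep$, omits $\ep=0$, and requires vorticity of one sign. Sign conditions are common for stability and confinement on unbounded domains; see \cite{BD,CD} for the cylinder. For the Lamb dipole, such a condition was recently removed by Abe, Choi, Jeong and Qin \cite{ACJQ}.

\subsection{Main results}
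A \emph{solution} means the Yudovich solution of \eqref{euler} with $\rho(0)\in L^\infty$ and $(1+|y|)\rho(0)\in L^1$; see \cite[Appendix]{BD}. It is transported by an area-preserving flow, and it conserves $\int y\rho$ and $I(\rho)=\int\rho\,K*\rho$. The modulus of stability is
\[
M(\ep,\delta)=\sup\big\{\dist_\ep(\rho(t)):\ t\ge0,\ \rho\text{ a solution},\ \rho(0)\in\cP,\ \dist_\ep(\rho(0))\le\delta\big\}.
\]
Set
\[
\mu(\ep,\delta)=\delta+\min\{\delta^{4/5},\ \ep^{-1/4}\delta\},
\]
where the minimum is $\delta^{4/5}$ if $\ep=0$.

\begin{Theorem}\label{T1}
There are absolute constants $c,C>0$ such that
\[
c\,\mu(\ep,\delta)\le M(\ep,\delta)\le C\mu(\ep,\delta)\qquad\text{for all }\ep\in[0,1),\ \delta>0.
\]
The upper bound also holds for the weak solutions with unbounded initial vorticity constructed in \cite[Appendix]{LLZ}. The lower bound is realized by smooth positive data.
\end{Theorem}

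Thus stability is Lipschitz for each $\ep>0$, uniformly up to the point vortex limit. The best Lipschitz constant is of order $\ep^{-1/4}$, and for the shear flow the best H\"older exponent is $4/5$. No smallness is assumed, and no $L^2$ norm enters the estimate. The condition $\int\rho=4\pi$ is only a normalization, because $\lambda\rho(\lambda t)$ is a solution whenever $\rho(t)$ is.

We turn to data of both signs, and write $\rho^\pm=\max\{\pm\rho,0\}$.

\begin{Theorem}\label{T2}
Let $\ep\in[0,1)$ and $\eta>0$. There are a solution with $\int\rho=4\pi$ and a time $T>0$ such that
\[
\|(1+|y|)(\rho(0)-\rho_\ep)\|_1+\|\rho(0)-\rho_\ep\|_\infty\le\eta,
\]
while
\[
\inf_{y_0\in\mathbb R}\int|y-y_0|\,\rho^+(T)\ge\frac1\eta,\qquad\int|y|\,\rho^-(T)\ge\frac1\eta .
\]
\end{Theorem}

Normalize $\rho^+$ to have mass $4\pi$. By Lemma \ref{entropy}(b),(d), these solutions satisfy $\dist_\ep(\rho^+(0))\to0$ and $\dist_\ep(\rho^+(T))\to\infty$ as $\eta\to0$. In this sense the sign condition cannot be dropped from Theorem \ref{T1}, or from \cite[Theorem 1.4]{LLZ}. The failure is caused by a small amount of vorticity that travels far away. In an unweighted norm the vortex survives for a long time.

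\begin{Theorem}\label{T3}
For every $Z\ge1$ there are $c,C>0$ with the following property. Let $\ep\in[0,1)$, $0<\delta\le c$ and $0<\nu\le\frac13$. Let $\rho$ be a solution with $\|\rho(0)\|_2\le Z$, $\rho^+(0)\in\cP$ and
\[
d(\rho^+(0),\rho_\ep)\le\delta^2,\qquad\|\rho^-(0)\|_1\le\nu,\qquad\|y\rho^-(0)\|_1+\nu\log\frac1\nu\le\delta^2 .
\]
Then
\[
\inf_{z_0\in\Omega}\|\rho(t)-\rho_\ep(\cdot-z_0)\|_1\le C\mu(\ep,\delta)\qquad\text{for }0\le t\le\frac{c\,\delta^4}{\nu^3\log(1/\nu)} .
\]
\end{Theorem}

For example, fix $\ep$, $Z$ and $\kappa>0$, and let $\eta$ be small. Take any datum, of any sign and circulation, with $\|\rho(0)\|_2\le Z$ and $\|(1+|y|)(\rho(0)-\rho_\ep)\|_1\le\eta$. After normalizing the mass, Lemma \ref{entropy}(d) and Theorem \ref{T3} show that the solution stays $\kappa$-close to the orbit in $L^1$ for a time of order $\eta^{-3}/\log(1/\eta)$. We do not know whether this unweighted stability holds for all time.

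\subsection{Main ideas in the proof}
\subsubsection*{The upper bound}
The proof in \cite{LLZ} expands the pseudoenergy-Casimir functional near a vortex, using a spectral problem that is reduced to spherical harmonics. In Mercator coordinates the full functional is that of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL}. This inequality has been applied to other vortices in \cite{GS,AW}. We obtain global coercivity by dualizing the inequality of Gui and Moradifam \cite{GM}, an idea taken from Carlen \cite{Ca}.

Two Casimirs then locate the solution within the family. The entropy does so away from $\ep=0$. Near $\ep=0$ we use the excess over the maximal vorticity of the shear flow. Wang, Zhu and Zuo \cite{WZZ} used such an excess to obtain the exponent $4/5$ for sinusoidal shear flows on the torus; they also describe an earlier result with this exponent in a disc. Their optimality statement compares equimeasurable states, which need not lie on one trajectory.

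\subsubsection*{The lower bound}
We perturb the vorticity in a layer of width $1/T$ around $y=0$, following the classical critical layer scaling (see \cite{BMT}). An explicit test function shows that by time $T$ the perturbation has been amplified by a factor $\sqrt T$.

\subsubsection*{Sign-changing data}
For Theorem \ref{T2} we place a weak dipole at a height of order $L$, where its coupling to the vortex is $O(e^{-L})$. The dipole must travel an arbitrarily large multiple of $L$, so errors must grow at an arbitrarily small rate per unit length. We build a functional with this property, using concentration by energy as in Turkington \cite{Tu} and the symmetrization of \cite{Sc}. For Theorem \ref{T3} we use that distant vorticity affects the energy balance mainly through its $x$-average. This average changes only through a Reynolds stress, which is quadratic in $\nu$ up to a logarithm.

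Section 2 contains the static estimates. Theorem \ref{T1} is proved in Sections 3 and 4, and Theorems \ref{T2} and \ref{T3} in Sections 5 and 6. Constants are absolute unless stated otherwise.

\section{The pseudoenergy-Casimir functional}

\subsection{Conformal structure of the family}
We have $K=\frac{|y|}{4\pi}-k$, where convolution with $k$ is the Fourier multiplier $\mathbf 1_{n\ne0}/(n^2+\xi^2)$, $(n,\xi)\in\mathbb Z\times\mathbb R$. Moreover $k\in L^2$, $|\nabla k|\le C/|z|$, and $|\nabla k|\le Ce^{-|y|}$ for $|y|\ge1$. If $f\in L^2$, $(1+|y|)f\in L^1$ and $\int f=0$, then $\int f\,K*f=-\|\nabla K*f\|_2^2$.

For $s\ge0$ and $z_0=(x_0,y_0)$, write $p=(s,z_0)$ and
\[
\rho_p=\big(\cosh s\cosh(y-y_0)+\sinh s\cos(x-x_0)\big)^{-2}.
\]
This is $\rho_\ep(\cdot-z_0)$ with $\ep=\tanh s$. The Mercator map $\mathbf n(z)=(\cos x,\sin x,\sinh y)/\cosh y$ is conformal from $\Omega$ onto $S^2$ minus the poles, with area element $\sech^2y\,dz$. We have $\rho_p=(p_0+\mathbf p\cdot\mathbf n)^{-2}\sech^2y$, where
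\[
p_0=\cosh s\cosh y_0,\qquad\mathbf p=(\sinh s\cos x_0,\ \sinh s\sin x_0,\ -\cosh s\sinh y_0).
\]
Since $p_0^2-|\mathbf p|^2=1$, the parameter $p$ ranges over hyperbolic $3$-space. Its distance $\ell$ is given by
\begin{equation}\label{hyp}
\cosh\ell(p,p')=\cosh s\cosh s'\cosh(y_0-y_0')-\sinh s\sinh s'\cos(x_0-x_0').
\end{equation}
The functions $(p_0+\mathbf p\cdot\mathbf n)^{-2}$ are exactly the Jacobians of the M\"obius maps of $S^2$. The M\"obius group acts on these densities through the isometries of $\ell$.

Let $S(\rho)=\int\rho\log\rho$ and $F=S+I$. We have
\begin{equation}\label{pot}
K*\rho_p=-\tfrac12\log\rho_p+\log(2/\cosh s),
\end{equation}
since both sides have Laplacian $\rho_p$ and equal $|y-y_0|+o(1)$ at infinity. Expanding $F$ around $\rho_p$ gives
\[
F(\rho)-F(\rho_p)=H(\rho,\rho_p)-W(\rho,\rho_p),\qquad\rho\in\cP .
\]
For $\rho=\rho_{p'}$ the right side is $O(\ell(p,p')^2)$ as $p'\to p$. Hence $F(\rho_p)$ does not depend on $p$, and neither does
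\begin{equation}\label{D}
D(\rho):=F(\rho)-F(\rho_p)=H(\rho,\rho_p)-W(\rho,\rho_p).
\end{equation}
The functional $D$ is conserved by solutions in $\cP$. Integrating \eqref{pot} against $\rho_p$ and using that $F(\rho_p)$ is constant, we get
\begin{equation}\label{S}
S(\rho_p)=\mathrm{const}+8\pi\log\cosh s .
\end{equation}
Finally, $H$ is invariant under M\"obius maps. So with $\ell=\ell(p,p')$ and $J(\gamma)=(\cosh\ell+\gamma\sinh\ell)^{-2}$,
\begin{equation}\label{Wpp}
W(\rho_{p'},\rho_p)=H(\rho_{p'},\rho_p)=2\pi\int_{-1}^1J\log J\,d\gamma=8\pi(\ell\coth\ell-1).
\end{equation}
This is comparable to $\min\{\ell^2,\ell\}$.

\subsection{Global coercivity}
We use two known results. Hersch's lemma \cite{He} states that for every finite measure $m$ on $S^2$ without atoms there is a M\"obius map $\tau:S^2\to S^2\subset\mathbb R^3$ with $\int\tau\,dm=0$. The theorem of Gui and Moradifam \cite{GM} states that
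\begin{equation}\label{GM}
\log\Big(\frac1{4\pi}\int_{S^2}e^w\Big)\le\frac1{32\pi}\int_{S^2}|\nabla w|^2
\end{equation}
for all $w\in H^1(S^2)$ with $\int_{S^2}w=0$ and $\int_{S^2}e^w\,\mathbf n=0$.

\begin{lemma}\label{coercive}
For every $\rho\in\cP$ there is $p$ with $W(\rho,\rho_p)\le2D(\rho)$ and $H(\rho,\rho_p)\le3D(\rho)$.
\end{lemma}

\begin{proof}
Since $K*\rho-|y|$ is bounded, the measure $e^{-2K*\rho}dz$ is finite. Choose $\tau$ with $\int(\tau\circ\mathbf n)\,e^{-2K*\rho}=0$. The map $\tau\circ\mathbf n$ pulls the area of $S^2$ back to $\rho_p\,dz$ for some $p$. Write $H,W$ for $H(\rho,\rho_p),W(\rho,\rho_p)$.

Let $w=-2K*(\rho-\rho_p)+\mathrm{const}$, with $\int w\rho_p=0$. This function is bounded, and
\[
\int|\nabla w|^2=4W,\qquad\int w\rho=2W .
\]
By \eqref{pot}, $e^w\rho_p$ is a multiple of $e^{-2K*\rho}$. Transplanted to $S^2$ by $\tau\circ\mathbf n$, the function $w$ therefore satisfies the hypotheses of \eqref{GM}. Jensen's inequality and \eqref{GM} give
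\[
2W=\int w\rho\le H+4\pi\log\Big(\frac1{4\pi}\int e^w\rho_p\Big)\le H+\frac W2 .
\]
Since $D=H-W$, both claims follow.
\end{proof}

In particular $D\ge0$, and the $\rho_p$ are exactly the global minimizers of $F$ on $\cP$. By \eqref{D}, relative to every $\rho_p$ we have
\begin{equation}\label{equiv}
\tfrac12H\le d\le\tfrac32H,\qquad d=\tfrac12D+\tfrac32W .
\end{equation}

\begin{lemma}\label{entropy}
Let $\rho\in\cP$, $p=(s,z_0)$ and $h=H(\rho,\rho_p)$.
\begin{itemize}
\item[(a)] $\|\sqrt\rho-\sqrt{\rho_p}\|_2^2\le h$ and $\|\rho-\rho_p\|_1\le C\sqrt h$.
\item[(b)] $|S(\rho)-S(\rho_p)|+\int|y-y_0||\rho-\rho_p|\le C(\sqrt h+h)$. In particular, $|4\pi y_0-\int y\rho|\le C(\sqrt h+h)$.
\item[(c)] If $|y_0|\le1$ and $R\ge2$, then $\int_{|y|>R}|y|\rho\le h+Ce^{-R}$.
\item[(d)] If $\|\rho\|_2\le Z$ and $\|(1+|y|)(\rho-\rho_\ep)\|_1\le\eta\le\frac13$, then $H(\rho,\rho_\ep)\le C(\ep,Z)\,\eta\log(1/\eta)$.
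\end{itemize}
\end{lemma}

\begin{proof}
Let $j=\rho\log(\rho/\rho_p)-\rho+\rho_p$, so that $\int j=h$. The inequality $j\ge(\sqrt\rho-\sqrt{\rho_p})^2$ gives (a). For every real function $b$, Young's inequality gives
\begin{equation}\label{young}
\rho b\le j+\rho_p(e^b-1).
\end{equation}
Also $\rho_p\le Ce^{-2|y-y_0|}$ for $|y-y_0|\ge1$. Taking $b=|y|$ on $\{|y|>R\}$ proves (c).

Apply \eqref{young} to $\pm\lambda b$ with $\lambda=\min\{1,\sqrt h\}$. Since $e^{\pm\lambda b}-1\mp\lambda b\le\lambda^2e^{|b|}$,
\[
\Big|\int(\rho-\rho_p)b\Big|\le h+\sqrt h+\sqrt h\int\rho_pe^{|b|}.
\]
The choice $b=|y-y_0|\operatorname{sign}(\rho-\rho_p)$ bounds the weighted norm in (b).

For the entropy take $b=\frac14(2s-\log\rho_p)\ge0$. Then $S(\rho)-S(\rho_p)=h-4\int(\rho-\rho_p)b$, so it suffices to show $e^{s/2}\int\rho_p^{3/4}\le C$. We may assume $z_0=0$. Then
\[
\rho_p^{-1/2}=e^{-s}+\cosh s\,(\cosh y-1)+\sinh s\,(1+\cos x).
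\]
This is at least $e^{-1}\cosh y$ if $s\le1$, and at least $e^{-s}+ce^s|z-(\pi,0)|^2$ if $s\ge1$. Integrating the power $-3/2$ gives the claim.

For (d), take $\rho_p=\rho_\ep$ and use
\[
j\le(\rho-\rho_\ep)^+\log\frac\rho{\rho_\ep}+(\rho-\rho_\ep)^-,\qquad\log\frac\rho{\rho_\ep}\le\log\frac1\eta+\eta\rho+C(\ep)(1+|y|).\qedhere
\]
\end{proof}

\section{Nonlinear orbital stability for co-periodic perturbations}

\subsection{Control of the parameter}
Consider the rearrangement invariant
\[
N(\rho)=\|(\sqrt\rho-1)^+\|_2,\qquad\rho\ge0 .
\]
It satisfies
\begin{equation}\label{Nlip}
|N(\rho)-N(\rho')|\le\|\sqrt\rho-\sqrt{\rho'}\|_2\le\|\rho-\rho'\|_1^{1/2}.
\end{equation}
For $p=(s,z_0)$ write $N(s)=N(\rho_p)$.

\begin{lemma}\label{Nlemma}
There are $s_1,c>0$ such that $N'(s)\ge cs^{1/4}$ for $0<s\le s_1$.
\end{lemma}

\begin{proof}
Let $q=\cosh s\cosh y+\sinh s\cos x$. Since $q\ge e^{-s}\cosh y$, the set $\{q<1\}$ lies in $\{|y|\le C\sqrt s\}$ for small $s$. On that set, with $y=\sqrt s\,Y$,
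\[
q=1+s(\cos x+Y^2/2)+O(s^2),\qquad\partial_sq=\cos x+O(s),
\]
where the derivative is taken at fixed $y$. Put $G=(-\cos x-Y^2/2)^+$. As $s\to0$,
\begin{align*}
N^2&=s^{5/2}\Big(\int G^2\,dx\,dY+o(1)\Big),\\
NN'&=-\int(q^{-1}-1)^+\frac{\partial_sq}{q^2}=s^{3/2}\Big(-\int G\cos x\,dx\,dY+o(1)\Big).
\end{align*}
Both leading coefficients are positive, because $\cos x<0$ where $G>0$.
\end{proof}

\begin{proposition}\label{static}
Let $\ep\in[0,1)$, $\delta>0$ and $\rho\in\cP$. If
\[
D(\rho)\le\delta^2,\qquad|S(\rho)-S(\rho_\ep)|\le\delta+\delta^2,\qquad|N(\rho)-N(\rho_\ep)|\le\delta,
\]
then $\dist_\ep(\rho)\le C\mu(\ep,\delta)$.
\end{proposition}

\begin{proof}
Let $\ep=\tanh s$, and let $p'=(s',z_0)$ be given by Lemma \ref{coercive}. By Lemma \ref{entropy}, \eqref{S} and \eqref{Nlip},
\[
|\log\cosh s-\log\cosh s'|\le C(\delta+\delta^2),\qquad|N(s)-N(s')|\le C\delta .
\]
Put $p=(s,z_0)$ and $\bar s=\max\{s,s'\}$. By \eqref{hyp}, $\ell:=\ell(p,p')=|s-s'|$.

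Suppose $\bar s\ge s_1$. By convexity, the first difference is at least $\ell\,s_1^{-1}\log\cosh s_1$. Hence $\ell\le C(\delta+\delta^2)$, and so $\min\{\ell,\sqrt\ell\}\le C\delta$.

Suppose $\bar s\le s_1$. Lemma \ref{Nlemma} gives $\ell\,\bar s^{1/4}\le C\delta$. Since $\bar s\ge\ell$ and $\bar s\ge\ep$, we get $\ell\le C\min\{\delta^{4/5},\ep^{-1/4}\delta\}$.

In both cases \eqref{Wpp} and the triangle inequality yield
\[
W(\rho,\rho_p)^{1/2}\le\sqrt2\,\delta+C\min\{\ell,\sqrt\ell\}\le C\mu(\ep,\delta).
\]
The identity in \eqref{equiv} completes the proof.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{T1}}
Let $\dist_\ep(\rho(0))\le\delta$. After a translation, $H(\rho(0),\rho_\ep)\le4\delta^2$. By \eqref{D}, Lemma \ref{entropy} and \eqref{Nlip}, the datum satisfies the hypotheses of Proposition \ref{static} with $C\delta$ in place of $\delta$. Since $D$, $S$ and $N$ are conserved, so does $\rho(t)$. As $\mu(\ep,C\delta)\le C\mu(\ep,\delta)$ for $C\ge1$, the bound follows.

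A weak solution of \cite{LLZ} is a limit of solutions $\rho_j$ with mollified data. By the Appendix of that paper, $\rho_j(0)\to\rho(0)$ in $L^1((1+|y|)dz)$, $S(\rho_j(0))\to S(\rho(0))$, and $\rho_j(t)\rightharpoonup\rho(t)$ in $L^2$. Hence for large $j$ there are $z_j$ with
\[
H\big(\rho_j(t,\cdot+z_j),\rho_\ep\big)\le C\mu(\ep,\delta)^2 .
\]
Lemma \ref{entropy}(b) and the conservation of $\int y\rho_j$ bound both $z_j$ and $\int|y|\rho_j(t)$. So $\rho(t)\in\cP$, and a subsequence of $z_j$ converges. The relative entropy is the integral of a nonnegative convex function of $\rho$, hence weakly lower semicontinuous. The bound passes to the limit, and \eqref{equiv} converts it into a bound for $d$. \qed

\section{Optimality of the modulus of stability}

\begin{lemma}\label{osc}
For $f\in H^2(\mathbb R)$ and $\tau\ge0$,
\[
\Big|\int_{\mathbb R}f(y)\sech^3y\;e^{i\tau\tanh y}\,dy\Big|\le C(1+\tau)^{-3/2}\|f\|_{H^2}.
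\]
\end{lemma}

\begin{proof}
We may assume $\tau\ge2$ and $\|f\|_{H^2}=1$. The integral equals $\frac i\tau\int Ge^{i\tau\tanh y}dy$, where $G=(f\sech y)'$ and $|G|\le C\sech y$. The region $\cosh^2y\ge\tau$ contributes $O(\tau^{-1/2})$ to the last integral. On the remaining interval a second integration by parts gives the bound
\[
\frac C\tau\Big(\sqrt\tau+\int_{\cosh^2y\le\tau}(|f|+|f'|+|f''|)\cosh y\,dy\Big)\le C\tau^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
By \eqref{hyp} and \eqref{Wpp}, $\dist_\ep(\rho_{\ep'})$ takes every positive value as $\ep'$ ranges over $(\ep,1)$. Hence $M(\ep,\delta)\ge\delta$.

Let $\kappa\le\frac12$ be a small absolute constant, to be fixed at the end. The constants in Steps 1--3 do not depend on it. Put
\[
T=\kappa\min\{\delta^{-2/5},\ep^{-1/2}\},\qquad a=\delta\sqrt T .
\]
Then
\begin{equation}\label{scales}
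\mu(\ep,\delta)=\delta+\kappa^{-1/2}a,\qquad(a+\ep)T^2\le2\kappa^2 .
\end{equation}
If $T\le1$, then $a\le\delta$ and we are done. So assume $T\ge1$.

Take an even function $0\le\chi\in C_c^\infty(-1,1)$ with $\chi\not\equiv0$, and let
\[
\rho(0)=\rho_\ep+a\,\chi(Ty)\cos x .
\]
We have $\int(\rho(0)-\rho_\ep)^2/\rho_\ep\le C\|\chi\|_2^2\,\delta^2$, and this integral dominates $H(\rho(0),\rho_\ep)$. We can therefore fix $\chi$, independently of all parameters, so that $0<\rho(0)\le C$ and $d(\rho(0),\rho_\ep)\le\delta^2$. Let
\[
m=\max\Big\{\delta,\ \sup_{0\le t\le T}\dist_\ep(\rho(t))\Big\}\le M(\ep,\delta).
\]
It suffices to prove $m\ge ca$. We may assume $m\le a$, so that $m\le1$.

\smallskip\noindent\textbf{Step 1. Removal of the translations.}
Let $\ep=\tanh s$ and $t\le T$. Choose $z_0$ with $W(\rho(t),\rho_{(s,z_0)})\le4m^2$. By uniqueness $\rho(t,-z)=\rho(t,z)$, so the same bound holds for $-z_0$. Then \eqref{hyp} and \eqref{Wpp} give
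\[
\cosh^2s\,(\cosh2y_0-1)+\sinh^2s\,(1-\cos2x_0)\le Cm^2 .
\]
Since $1-|\cos x_0|\le1-\cos2x_0$, the point $(s,z_0)$ is within distance $Cm$ of $(s,(0,0))$ or of $(s,(\pi,0))$.

In the metric $W^{1/2}$, the curve $\rho(t)$ therefore lies in the union of two closed balls of radius $Cm$, and it starts in the one centred at $\rho_\ep$. The curve is continuous, because $\|\partial_t\nabla K*\rho\|_2\le\|u\rho\|_2$. If the balls are disjoint it stays in the first, and otherwise it stays within $3Cm$ of $\rho_\ep$. In either case $W(\rho(t),\rho_\ep)\le Cm^2$ on $[0,T]$.

Let $p(t)$ be given by Lemma \ref{coercive}, and write
\[
w=\rho-\rho_\ep=w_1+w_2,\qquad w_1=\rho_{p(t)}-\rho_\ep,\qquad w_2=\rho-\rho_{p(t)} .
\]
Since $D(\rho)\le2\delta^2$, we get $W(\rho_{p(t)},\rho_\ep)\le Cm^2$. By \eqref{Wpp}, the smooth dependence of $\rho_p$ on $p$, Lemma \ref{entropy}(a) and the bound $\rho\le C$,
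\begin{equation}\label{split}
|w_1|+|\nabla w_1|\le Cm\sech^2y,\qquad\|w_2\|_2\le C\delta .
\end{equation}
Put $\Psi=K*w$, $v=\nabla^\perp\Psi$ and $b=u-(\tanh y,0)$. Then
\begin{equation}\label{vb}
\|w\|_2+\|v\|_{H^1}\le Cm,\qquad\|b\|_{H^1}\le C(m+\ep).
\end{equation}

\smallskip\noindent\textbf{Step 2. The test function.}
The perturbation solves
\[
\partial_tw+\tanh y\,\partial_xw+2\sech^2y\tanh y\,\partial_x\Psi=-b\cdot\nabla w-v\cdot\nabla(\rho_\ep-\sech^2y).
\]
Define
\[
\zeta_\tau=\sech y\,\cos(x+\tau\tanh y),\qquad\varphi(t)=\int_0^{T-t}\zeta_\tau\,d\tau .
\]
Then $\partial_t\varphi=-\zeta_{T-t}$ and $\tanh y\,\partial_x\varphi=\zeta_{T-t}-\zeta_0$. Since $\Delta\zeta_0=-2\sech^2y\,\zeta_0$, we also have $\int w\zeta_0=-2\int\sech^2y\,\Psi\zeta_0$. When the equation is tested with $\varphi$, the terms containing $\zeta_0$ therefore cancel:
\begin{equation}\label{test}
\frac d{dt}\int w\varphi=2\int\sech^2y\,\Psi\,\zeta_{T-t}+E(t),
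\end{equation}
where
\[
E=\int w_2\,b\cdot\nabla\varphi-\int\varphi\,b\cdot\nabla w_1-\int\varphi\,v\cdot\nabla(\rho_\ep-\sech^2y).
\]
We have $\varphi(T)=0$. Since $|\tau\tanh y|\le1$ on the support of $w(0)$ for $\tau\le T$,
\begin{equation}\label{initial}
\int w(0)\varphi(0)=\pi a\int_{\mathbb R}\chi(Ty)\sech y\int_0^T\cos(\tau\tanh y)\,d\tau\,dy\ge ca .
\end{equation}

\smallskip\noindent\textbf{Step 3. Estimates.}
The function $f=\int\Psi e^{ix}dx$ solves $f''-f=\int we^{ix}dx$, so $\|f\|_{H^2}\le Cm$. By Lemma \ref{osc}, the first term on the right of \eqref{test} has time integral $O(m)$.

Next, $|\varphi|\le T\sech y$. For $0\le T'\le T$ and real $\gamma$, we have $|\int_0^{T'}\tau e^{i\tau\gamma}d\tau|\le\min\{T^2,2T/|\gamma|\}$. Hence
\[
|\nabla\varphi|\le C\sech y\,\min\Big\{T^2,\frac T{|\tanh y|}\Big\},\qquad\big\|\sup_x|\nabla\varphi|\big\|_{L^2_y}\le CT^{3/2}.
\]
By \eqref{split}, \eqref{vb} and the trace inequality $\sup_y\|b(\cdot,y)\|_{L^2_x}\le C\|b\|_{H^1}$,
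\[
|E|\le C(m+\ep)(\delta T^{3/2}+mT)\le C(a+\ep)\,aT .
\]
Integrating \eqref{test} over $[0,T]$ and using \eqref{scales} and \eqref{initial}, we obtain $ca\le Cm+C\kappa^2a$. For small $\kappa$ this gives $m\ge c'a$.
\end{proof}

\section{Failure of stability without the sign condition}

\subsection{A functional for a concentrated dipole}
Let $e=(\pi/2,0)$. On the box $\Pi'=\{|x|\le3,|y|\le2\}$ consider
\[
\Gamma_0=-2\pi K+\frac{x^2}{2\pi}+\beta y^2 .
\]
The even function $\Gamma_0(x,0)$ is strictly convex for $x>0$, and its derivative vanishes at $\pi/2$. We can thus fix $\beta$ so large that all minimizers of $\Gamma_0$ lie within $1/20$ of $\pm e$.

Take an even smooth cutoff $0\le\theta\le1$ that equals $1$ on $\Pi=\{|x|\le2,|y|\le1\}$ and is supported in the interior of $\Pi'$. Set
\[
\Gamma=\theta\Gamma_0+(1-\theta)(1+\min\Gamma_0)\quad\text{on }\Omega .
\]
This even kernel has the following properties.
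\begin{itemize}
\item $\Gamma=\log^+(1/|z|)+O(1)$.
\item $Q=\Gamma+2\pi K$ is smooth, has bounded first and second derivatives, and is a quadratic polynomial on $\Pi$.
\item There is $d_0\in(0,1)$ such that $\Gamma(z)\le\min\Gamma+d_0$ forces $z$ to lie within $1/10$ of $\pm e$.
\end{itemize}

Let $r>0$ be small and $\Lambda=\log(1/r)$. Call $(f,g)$ admissible if $0\le f,g\le(\pi r^2)^{-1}$ and $\int f=\int g=1$. With $\langle f,g\rangle=\int f\,\Gamma*g$, define
\[
\cE(f,g)=\langle f-g,f-g\rangle,\qquad\cD(f,g)=\sup\cE-\cE(f,g),
\]
where the supremum is over admissible pairs.

\begin{lemma}\label{dipole}
Let $r$ be small enough, and let $(f,g)$ be admissible with $\cD(f,g)\le d_0/2$. There are discs $B_1,B_2$ of radius $1/10$, with centres $z_1,z_2$, such that $z_1-z_2$ is within $1/10$ of $\pm e$ and
\begin{equation}\label{stray}
m:=\int_{\Omega\setminus B_1}f+\int_{\Omega\setminus B_2}g\le\frac{2\cD(f,g)}\Lambda .
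\end{equation}
There is also an admissible pair, supported in $B_1$ and $B_2$ respectively, with deficit at most $\cD(f,g)$. Finally, $\omega=f-g$ satisfies
\begin{equation}\label{self}
\Big|\int\omega\,(\nabla^\perp K*\omega)\cdot\nabla\Gamma*\omega\Big|\le Cm,
\end{equation}
with $C$ independent of $r$.
\end{lemma}

\begin{proof}
Since $\Gamma\le\Lambda+\log^+(r/|z|)+C$, every $0\le h\le(\pi r^2)^{-1}$ satisfies
\begin{equation}\label{potb}
-C\|h\|_1\le\Gamma*h\le(\Lambda+C)\|h\|_1+1 .
\end{equation}
So $\sup\cE$ is finite. Two uniform discs of radius $r$ at separation $e$ show that $\sup\cE\ge2\Lambda-C$. With \eqref{potb} this gives $\langle f,f\rangle\ge\Lambda-C$. Hence $\Gamma*f(z_1)\ge\Lambda-C$ at some point $z_1$.

Let $b_1$ be the disc of radius $\sqrt r$ about $z_1$. Outside $b_1$ we have $\Gamma(z_1-\cdot)\le\Lambda/2+C$. Comparing with \eqref{potb}, we see that $f$ has mass at most $C/\Lambda$ outside $b_1$. Define $z_2$ and $b_2$ in the same way for $g$.

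For every $\zeta$, translating $g$ shows that $\langle f,g\rangle\le\langle f,g(\cdot-\zeta)\rangle+\cD/2$. Average over those $\zeta$ for which $z_1-z_2-\zeta$ lies in a fixed disc on which $\Gamma\le\min\Gamma+d_0/4$. The averaged kernel is bounded and uniformly continuous, and so is $\min\{\Gamma,\min\Gamma+d_0\}$. Thus, uniformly in $(f,g)$ as $r\to0$,
\[
\min\{\Gamma(z_1-z_2),\ \min\Gamma+d_0\}-o(1)\le\langle f,g\rangle\le\min\Gamma+\frac{d_0}2+o(1).
\]
This locates $z_1-z_2$ as claimed.

By \eqref{potb}, the parts of $f$ and $g$ outside $b_1$ and $b_2$ have bounded potentials. Therefore
\[
\Gamma*\omega\ge\frac\Lambda2-C\ \text{ on }b_1,\qquad\Gamma*\omega\le C\ \text{ outside }B_1 .
\]
The same holds for $-\omega$, $b_2$, $B_2$.

Remove the part of $f$ outside $B_1$, and add the same mass as a multiple of $((\pi r^2)^{-1}-f)\mathbf 1_{b_1}$. Do the same for $g$. The new pair is admissible. The change $\omega'$ in $\omega$ consists of four pieces, each of mass at most $C/\Lambda$, so $|\Gamma*\omega'|\le C$ by \eqref{potb}. The functional $\cE$ increases by
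\[
2\langle\omega',\omega\rangle+\langle\omega',\omega'\rangle\ge(\Lambda-C)m\ge\Lambda m/2 .
\]
This proves \eqref{stray} and the assertion following it.

For \eqref{self}, put $V=\nabla Q*\omega$. Since $\nabla^\perp K*\omega$ is orthogonal to $\nabla K*\omega$, the integral equals
\[
\frac12\iint\nabla^\perp K(z-z')\cdot\big(V(z)-V(z')\big)\,\omega(z)\omega(z')\,dz\,dz' .
\]
The field $V$ is bounded and Lipschitz, with absolute constants. So the factor multiplying $\omega(z)\omega(z')$ is bounded, and pairs with a point outside $B_1\cup B_2$ contribute $O(m)$.

Differences of points of the convex hull of $B_1\cup B_2$ lie in $\Pi$, where $\nabla^2Q$ is constant. Since $\int\omega=0$, we get $|\nabla V|\le Cm$ on that hull. The remaining pairs therefore also contribute $O(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Fix $\ep$ and $\eta$. We choose $A$ large, then $r$ small, then $L$ large. Constants written $C'$ may depend on $\ep,\eta,A,r$, but not on $L$. Put
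\[
\nu=\frac\eta{20L},\qquad T=\frac{AL}\nu\le C'L^2 .
\]
Let $\sigma(0)\in\cP$ be a multiple of $\rho_\ep\mathbf 1_{|y|\le L}$. Then $D(\sigma(0))\le Ce^{-2L}$ and $\int y\sigma(0)=0$.

By Lemma \ref{dipole} and translation invariance, there is an admissible pair $(f(0),g(0))$ supported in $\{|y-5L|\le1\}$ with $\cD\le e^{-L}$. Interchanging $f$ and $g$ if necessary, we may assume that
\[
J=\iint\partial_xK(z-z')f(z)g(z')\,dz\,dz'
\]
is nonnegative at $t=0$. Consider the solution
\[
\rho=\sigma+\nu\omega,\qquad\omega=f-g,
\]
in which $\sigma$, $f$ and $g$ are each transported by $u$. For large $L$ its datum satisfies the smallness requirement.

Let $[0,t_1]\subset[0,T]$ be an interval on which
\begin{equation}\label{sep}
\operatorname{supp}\sigma\subset\{y\le2L\},\qquad\operatorname{supp}(f+g)\subset\{y\ge3L\}.
\end{equation}
On this interval, $\nabla^\perp K*\sigma=(1,0)+O(e^{-L})$ for $y\ge3L$. Since $\int\omega=0$, also $\nabla^\perp K*\omega=O(e^{-L})$ for $y\le2L$.

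\smallskip\noindent\textbf{Step 1. The main vortex.}
The entropy $S(\sigma)$ is constant. The quantities $I(\sigma)$ and $\int y\sigma$ change only through the velocity induced by $\omega$, hence at a rate at most $C'e^{-L}$. Lemmas \ref{coercive} and \ref{entropy}(b),(c) give
\begin{equation}\label{layer}
\Big|\int y\sigma\Big|\le1,\qquad\int_{y>L/2}\sigma\le C'e^{-L/2}.
\end{equation}

\smallskip\noindent\textbf{Step 2. The dipole.}
We have $\frac d{dt}\cE=2\int\omega\,u\cdot\nabla\Gamma*\omega$. A constant velocity contributes nothing, because $\nabla\Gamma$ is odd. As long as $\cD\le d_0/2$, \eqref{stray} and \eqref{self} give
\[
\frac{d\cD}{dt}\le\frac{C_0\nu}\Lambda\cD+C'e^{-L},
\]
with $C_0$ absolute. Choose $r$ so that $\Lambda\ge4C_0A$. Then on $[0,t_1]$,
\[
m\le\cD\le C'(1+T)e^{-3L/4}\le e^{-L/2}.
\]
The function $|\partial_xK|$ is bounded below within distance $3/10$ of $\pm e$. Hence $|J|\ge c-C'm\ge c/2$, and $J\ge c/2$ by continuity.

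The self-induced velocity of $f$ does not change $\int yf$. Therefore
\[
\frac d{dt}\int yf=\nu J+O(e^{-L})\ge c_1\nu ,
\]
with $c_1>0$ absolute. For $y\ge3L$ the vertical velocity satisfies $|u_2|\le C'\nu$. So $f$ is supported in $\{|y|\le C'L\}$, and $\int yf$ differs from the height of $z_1$ by at most $\frac1{10}+C'Lm$. It follows that
\begin{equation}\label{height}
B_1\cup B_2\subset\{y\ge5L-2+c_1\nu t\}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Separation persists.}
By \eqref{layer}, \eqref{height} and the bound on $m$, the mass of $|\rho|$ in $\{L/2<y<9L/2\}$ is at most $C'e^{-L/2}$. We have $u_2=\partial_xk*\rho$ and $\|\nabla k*h\|_\infty\le C\|h\|_1^{1/2}\|h\|_\infty^{1/2}$. Together with the decay of $\nabla k$, this gives
\[
|u_2|\le C'e^{-L/4}\qquad\text{for }L\le y\le4L .
\]
Since $C'Te^{-L/4}<1$, the support of $\sigma$ stays below $L+1$ and that of $f+g$ stays above $4L-1$. This improves \eqref{sep}, so by continuity we may take $t_1=T$.

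At time $T$ we have $\int_{B_1}\rho\ge\nu/2$ and $\int_{B_2}\rho\le-\nu/2$. Both discs lie above height $c_1AL$. Hence $\int|y|\rho^-\ge c_1A\eta/40$. For every $y_0$, by \eqref{layer},
\[
\int|y-y_0|\rho^+\ge(4\pi|y_0|-1)+\Big(\frac{c_1A\eta}{40}-\nu|y_0|\Big)\ge\frac{c_1A\eta}{40}-1 .
\]
It remains to choose $A$ with $c_1A\eta/40\ge1+1/\eta$. \qed

\section{Long-time stability for sign-changing perturbations}

\begin{lemma}\label{flux}
Let $\rho$ be a solution with $\|\rho\|_1\le5\pi$ and $\|\rho\|_2\le Z$. Let $0<\nu\le\frac13$, $R\ge\log(1/\nu)$ and $A\ge1$. Let $\Phi\in C^2(\mathbb R)$ vanish on $[-2R,2R]$, with $\Phi'$ and $\Phi''$ bounded. Whenever $\int_{|y|>R}|\rho|\le A\nu$,
\[
\Big|\frac d{dt}\int\Phi(y)\rho\Big|\le C(Z)\,\|\Phi''\|_\infty\,A^2\nu^2\log\frac1\nu .
\]
\end{lemma}

\begin{proof}
Let $\phi=k*\rho\in H^2(\Omega)$. Then $u_2=\partial_x\phi$, and $\rho+\Delta\phi$ does not depend on $x$. Hence
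\[
\frac d{dt}\int\Phi\rho=-\int\Phi'\,\partial_x\phi\,\Delta\phi=\int\Phi''\,\partial_x\phi\,\partial_y\phi .
\]
It suffices to bound $\int_{|y|>2R}|\nabla\phi|^2$. The source $\rho\mathbf 1_{|y|\le R}$ contributes at most $Ce^{-2R}\le C\nu^2$. For $h=\rho\mathbf 1_{|y|>R}$, splitting the frequencies at $n^2+\xi^2=\nu^{-2}$ gives
\[
\|\nabla k*h\|_2^2\le C\|h\|_1^2\log\frac1\nu+C\nu^2\|h\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Constants may now depend on $Z$, but not on the parameter $A\ge1$, which is fixed in Step 3. Let $f=\rho^+(0)$ and
\[
R=\frac{\delta^2}\nu,\qquad T=\frac{\delta^4}{A^2\nu^3\log(1/\nu)},\qquad m(t)=\int_{|y|>R}|\rho(t)| .
\]
The hypotheses give $\nu\le\delta^2$ and, for small $\delta$, $R\ge\log(1/\nu)\ge2$. By Lemma \ref{entropy},
\begin{equation}\label{tail0}
\int_{|y|>R}|y||\rho(0)|\le C\delta^2,\qquad m(0)\le C\nu,\qquad\|y\rho(0)\|_1\le C,\qquad\Big|\int y\rho\Big|\le C\delta .
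\end{equation}
Suppose that $t\le T$ and that $m\le A\nu$ on $[0,t]$. For $\Phi$ as in Lemma \ref{flux},
\begin{equation}\label{flux2}
\Big|\int\Phi\,(\rho(t)-\rho(0))\Big|\le C\|\Phi''\|_\infty\,\nu R^2 .
\end{equation}

\smallskip\noindent\textbf{Step 1. The distant vorticity.}
Let $h=\rho^+(t)\mathbf 1_{|y|>3R}$. Apply \eqref{flux2} to a cutoff $0\le\Phi\le1$ that equals $1$ for $|y|\ge3R$ and has $|\Phi''|\le CR^{-2}$. Since $\|\rho^-(t)\|_1\le\nu$, we get $\|h\|_1\le C\nu$. Define
\[
g=\lambda(\rho^+(t)-h)\in\cP,\qquad w=\rho(t)-g,
\]
where $\lambda=1+O(\nu)$ normalizes the mass. Then $g$ is supported in $\{|y|\le3R\}$, and $\|w\|_1\le C\nu$.

We claim that every Lipschitz function $\Phi(y)$ with $\Phi(0)=0$ satisfies
\begin{equation}\label{dual}
\Big|\int\Phi w\Big|\le C\|\Phi'\|_\infty\,\delta^2 .
\end{equation}
Assume $\|\Phi'\|_\infty=1$. Mollify $\Phi$ at scale $R$, and multiply by a cutoff at scale $R$ that vanishes for $|y|\le3R$ and equals $1$ for $|y|\ge4R$. The resulting function $\Phi_R$ satisfies
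\[
|\Phi_R-\Phi|\le CR,\qquad|\Phi_R''|\le C/R,\qquad|\Phi_R|\le C|y| .
\]
Thus $\int\Phi w=\int\Phi_R\,\rho(t)+O(\nu R)$. Since $\nu R=\delta^2$, the claim follows from \eqref{tail0} and \eqref{flux2}.

\smallskip\noindent\textbf{Step 2. The invariants of $g$.}
Let $\Phi=\frac{|y|}{4\pi}*(2g+w)$, which is a function of $y$. Then
\[
I(\rho(t))-I(g)=\int\Phi w-\int w\,k*(2g+w).
\]
The last integral is $O(\nu)$, because $k\in L^2$. We have $\|\Phi'\|_\infty\le C$. Also $|\Phi(0)|\le CR$, by the support of $g$ and by \eqref{dual} applied to $|y|$. Applying \eqref{dual} to $\Phi-\Phi(0)$, we obtain $|I(\rho(t))-I(g)|\le C\delta^2$.

At time $0$, \eqref{tail0} gives $|K*(\rho(0)+f)|\le C(1+|y|)$. Hence
\[
|I(\rho(0))-I(f)|\le C\|(1+|y|)\rho^-(0)\|_1\le C\delta^2 .
\]
As $I$ is conserved, $|I(g)-I(f)|\le C\delta^2$.

For the entropy, $\|u_2\|_2\le\|\rho\|_2$ implies $\|y\rho(t)\|_1\le C+Z^2t\le C\nu^{-3}$. With $G=\nu^5e^{-\nu^4|y|}$ we have, pointwise,
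\[
h\log G-G\le h\log h\le h\log\frac1\nu+\nu h^2 .
\]
Hence $|S(h)|\le C\nu\log(1/\nu)\le C\delta^2$. Moreover $S(\rho^+(t))=S(f)$, and $|S(f)|\le C$ by the bounds on $\|f\|_2$ and $\|yf\|_1$. It follows that
\[
S(g)=\lambda\big(S(f)-S(h)\big)+4\pi\log\lambda=S(f)+O(\delta^2).
\]
Finally $N(\rho^+(t))=N(f)$, so \eqref{Nlip} gives $|N(g)-N(f)|\le C\sqrt\nu$. Combining these estimates with \eqref{D} and Lemma \ref{entropy} for $f$, we get
\begin{equation}\label{ginv}
D(g)\le C\delta^2,\qquad|S(g)-S(\rho_\ep)|+|N(g)-N(\rho_\ep)|\le C\delta .
\end{equation}

\smallskip\noindent\textbf{Step 3. Conclusion.}
By Lemma \ref{coercive}, $H(g,\rho_p)\le C\delta^2$ for some $p=(s,z_0)$. By \eqref{tail0} and \eqref{dual}, $|\int yg|\le C\delta$. Lemma \ref{entropy}(b) then gives $|y_0|\le1$ for small $\delta$, and Lemma \ref{entropy}(c) yields
\[
m(t)\le\|w\|_1+\frac CR\,(\delta^2+e^{-R})\le C_1\nu .
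\]
The constant $C_1$ does not depend on $A$. Fix $A$ larger than $C_1$ and than the constant in \eqref{tail0}. Since $m$ is continuous, $m\le A\nu$ holds on all of $[0,T]$. Hence so does \eqref{ginv}.

Proposition \ref{static} now gives $\dist_\ep(g)\le C\mu(\ep,\delta)$. The theorem follows from Lemma \ref{entropy}(a) and the bound $\|\rho(t)-g\|_1\le C\nu\le C\delta$.
\end{proof}

\end{document}
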